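\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CH}{\mathcal{C}}
\newcommand{\RH}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}_c}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Non-laminate Microstructures in Monoclinic-I Martensite:\\
A Short Proof in Complex Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

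\begin{abstract}
Chenchiah and Schl\"omerkemper showed that the symmetrised rank-one convex hull of monoclinic-I martensite contains a five-dimensional continuum of $T_3$s, and that for one of two kinds of such martensite this continuum meets the boundary of the hull in a four-dimensional set. Their proof uses computer algebra and assumes generic lattice parameters. We give a short proof that needs neither. We also derive by hand their list of the facets of the convex hull, which distinguishes the two kinds.

Our strategy is to choose coordinates in which a threefold rotation of the cube is multiplication by a cube root of unity, and the determinant is the real part of a complex cubic.
\end{abstract}

\section{Introduction}

A shape-memory alloy such as NiTi transforms on cooling from a cubic lattice to a monoclinic-I lattice, which occurs in twelve variants. In the variational theory of martensite~\cite{BJ}, the strains that the alloy can recover form the quasiconvex hull of the set $\E$ of the twelve transformation strains. Even in geometrically-linear elasticity, which is our setting, this hull is smaller than the convex hull $\CH(\E)$~\cite{BK}. One therefore looks for inner bounds, such as the symmetrised rank-one convex hull $\RH(\E)$.

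Bhattacharya, Firoozye, James and Kohn~\cite{BFJK} found that three pairwise incompatible strains can have a non-trivial hull, called a $T_3$. Chenchiah and Schl\"omerkemper~\cite{CS} found eight $T_3$s among the strains in $\E$ and built from them a five-dimensional continuum of $T_3$s in $\RH(\E)$. Later work concerns bounds on the recoverable strains~\cite{P,SCFW}, the rigidity and scaling of a diagonal $T_3$~\cite{IKRTZ}, and related configurations in nonlinear elasticity~\cite{BDI}. We know of no proof of the results of~\cite{CS} other than the original one.

\paragraph{Strategy.}
We keep the two-level construction of~\cite{CS}. The six nodes of a pair of $T_3$s span a four-dimensional polytope, and rotating the points of this polytope about another diagonal of the cube produces further $T_3$s. In~\cite{CS} the compatibility of the six nodes, the dimension of the polytope and the existence of the new $T_3$s each rest on a Mathematica calculation.

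We replace these calculations by one identity (Lemma~\ref{lem:det}). It turns a rotation-invariant $T_3$ into the triangle of cube roots of unity, with explicit nodes. The six nodes are then compatible because mirror images are twins. They span four real dimensions because a vector in $\C^2$ and its conjugate are independent. The new $T_3$s exist because a non-constant complex polynomial cannot be real on an open set. We need no compatibility table, no classification of compatible cones and no knowledge of the facets.

\paragraph{Results.}
We reprove the three main results of~\cite{CS}. The lattice parameters $\alpha,\beta,\delta,\eps$ are defined in Section~\ref{sec:strains}, and we assume only that $\delta,\eps>0$ and $\alpha\neq\beta$.

The principal result is Theorem~\ref{thm:main}: $\RH(\E)$ contains a five-dimensional continuum of $T_3$s which, when $\eps\leqslant\delta$, meets the boundaries of $\RH(\E)$ and of $\CH(\E)$ in four-dimensional sets.

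On the way we determine exactly when the rotated copies of a variant form a $T_3$, for both monoclinic-I and monoclinic-II martensite (Proposition~\ref{prop:variants}).

Finally, $\CH(\E)$ has $25$, $7$ or $33$ facets according as $\eps<\delta$, $\eps=\delta$ or $\eps>\delta$ (Theorem~\ref{thm:facets}). Here the computer search in~\cite{CS} is replaced by finding the row minima of a $3\times3$ matrix.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} collects standard facts, with proofs. Section~\ref{sec:cone} introduces the coordinates, and Sections~\ref{sec:T3} and~\ref{sec:strains} apply them to $T_3$s and to the transformation strains. Section~\ref{sec:polytope} treats the facets and can be skipped by a reader interested only in Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:nonlaminates}. Section~\ref{sec:conclusions} contains closing comments.

\paragraph{Notation.}
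$\Sc$ is the five-dimensional affine space of real symmetric $3\times3$ matrices of trace $c$. Interiors and boundaries are taken in $\Sc$. A subset of $\Sc$ is \emph{five-dimensional} if it has interior points. It is \emph{four-dimensional} if it has none but contains a non-empty relatively open subset of a hyperplane. The off-diagonal entries of $e$ are written
\[
x=(x_1,x_2,x_3):=(e_{23},e_{31},e_{12}).
\]
Indices are taken modulo $3$, and $\omega:=\exp(2\pi\ii/3)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Strain compatibility}

Two strains are \emph{compatible} if their difference is $\frac12(a\otimes b+b\otimes a)$ for some $a,b\in\R^3$. The first part of the next lemma is classical~\cite[Lemma~4.1]{K}. The second is a linear form of Mallard's law for twins, cf.~\cite{B03}.

\begin{lemma}\label{lem:twin}
Let $e,e'\in\Sc$.
\begin{enumerate}
\item $e$ and $e'$ are compatible if and only if $\det(e-e')=0$.
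\item If $e'=QeQ$ for a reflection $Q$, then $e$ and $e'$ are compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
A matrix $a\otimes b+b\otimes a$ has rank at most two. Conversely, a singular trace-free symmetric matrix has eigenvalues $0,\pm\lambda$. It thus equals $a\otimes a-b\otimes b$ for some $a,b$, and this is the symmetric part of $(a+b)\otimes(a-b)$. In the second part, $Q(e-e')Q=-(e-e')$, so $\det(e-e')=0$.
\end{proof}

\subsection{Semi-convex functions and sets}

A real function on the symmetric matrices is \emph{symmetrised rank-one convex} if it is convex on every segment with compatible end points. For a finite set $E\subset\Sc$, the hull $\RH(E)$ consists of all $e$ with $f(e)\leqslant\max_E f$ for every such $f$. We use freely the following immediate consequences of this definition:
\begin{itemize}
\item $\RH(E)$ lies in the convex hull $\CH(E)$;
\item $\RH(E)$ contains the segment between any two compatible points of it;
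\item if $E'\subset\RH(E)$ then $\RH(E')\subset\RH(E)$;
\item an orthogonal conjugation that preserves $E$ preserves $\RH(E)$.
\end{itemize}

\begin{lemma}[Bhattacharya~\cite{B93}]\label{lem:pairwise}
If $e_1,\dots,e_n$ are pairwise compatible, then $\RH(\{e_1,\dots,e_n\})=\CH(\{e_1,\dots,e_n\})$.
\end{lemma}

\begin{proof}
We use induction on the number of positive weights in a convex combination $e=\sum\lambda_je_j$. If, say, $\lambda_1,\lambda_2>0$, then $e$ lies between $e+\lambda_2(e_1-e_2)$ and $e-\lambda_1(e_1-e_2)$. These points are compatible and have fewer positive weights.
\end{proof}

\section{The compatible cone in complex coordinates}\label{sec:cone}

For $e\in\Sc$ let
\[
t:=x_1+x_2+x_3,\qquad
D:=\omega e_{11}+\omega^2e_{22}+e_{33},\qquad
X:=\omega x_1+\omega^2x_2+x_3 .
\]
These are affine coordinates that identify $\Sc$ with $\R\times\C^2$. We write $e=(t,v)$ with $v=(D,X)$.

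Let $r$ shift the indices cyclically, $(re)_{j+1,k+1}=e_{jk}$, and let $s$ interchange the indices $1$ and $2$. Thus $r$ is conjugation by a rotation through $2\pi/3$ about $(1,1,1)$, while $s$, $sr$ and $sr^2$ are conjugations by reflections. In coordinates,
\[
r(t,v)=(t,\omega v),\qquad s(t,v)=(t,\bar v).
\]
Finally, define the cubic
\[
F(D,X):=D^3-3DX^2+2X^3=(D-X)^2(D+2X).
\]
For $e=(t,v)$ we also write $F(e)$ for $F(v)$.

\begin{lemma}\label{lem:det}
If $e=(t,v)$ and $e'=(t,v')$, then $\det(e-e')=\frac{2}{27}\Re F(v-v')$.
\end{lemma}

\begin{proof}
Let $a_k$ and $x_k$ be the diagonal and off-diagonal entries of $e-e'$. Both triples have sum zero, so $3a_1a_2a_3=\sum a_k^3$ and $3x_1x_2x_3=\sum x_k^3$. Hence
\[
\det(e-e')=a_1a_2a_3+2x_1x_2x_3-\sum_ka_kx_k^2=\frac13\sum_kF(a_k,x_k).
\]
With $w=v-v'$, Fourier inversion gives $(a_k,x_k)=\frac13(\omega^{-k}w+\omega^k\bar w)$. When $F(a_k,x_k)$ is expanded, the terms that involve both $w$ and $\bar w$ carry a factor $\omega^{\pm k}$, and so cancel in the sum over $k$. This leaves $\det(e-e')=\frac1{27}(F(w)+F(\bar w))$.
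\end{proof}

The determinant on trace-free symmetric matrices is a multiple of Cartan's cubic~\cite{C}, and Lemma~\ref{lem:det} is its classical form restricted to a hyperplane.

\section{$T_3$s}\label{sec:T3}

\begin{definition}[{\cite[Section~4]{CS}}]
Three pairwise incompatible strains $e_1,e_2,e_3\in\Sc$ \emph{form a $T_3$} if each $e_k$ is compatible with some $e_k'=\lambda_ke_{k+1}+(1-\lambda_k)e_{k+2}$, where $0<\lambda_k<1$. The $T_3$ is \emph{symmetric} if $\lambda_1=\lambda_2=\lambda_3$. Its \emph{nodes} are the pairwise intersections of the segments $[e_k,e_k']$. The hull $\RH(\{e_1,e_2,e_3\})$ is also called a $T_3$.
\end{definition}

For $p\in\Sc$ let $\tau(p):=\RH(\{p,rp,r^2p\})$. We call $p$ \emph{regular} if $\Re F(p)\neq0$ and $\Im F(p)\neq0$. If $p=(t,v)$ and $\Im F(p)\neq0$, we set
\begin{equation}\label{eq:theta}
\theta:=\frac13\arctan\frac{\Re F(p)}{\Im F(p)}\in\Bigl(-\frac\pi6,\frac\pi6\Bigr),
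\qquad u:=\exp(\ii\theta),\qquad \nu:=2\ii u\sin\theta ,
\end{equation}
and we let $\ell(p)$ be the trace-free matrix with coordinates $(0,-uv)$. It depends smoothly on $p$.

\begin{lemma}\label{lem:T3}
Let $p=(t,v)\in\Sc$.
\begin{enumerate}
\item If $\Im F(p)=0$, then $p,rp,r^2p$ are pairwise compatible. Otherwise they form a symmetric $T_3$, and $\ell(p)$ is a combination of $rp-p$ and $r^2p-p$ with positive coefficients.
\item If $p$ is regular, the nodes are the three distinct points $(t,\omega^k\nu v)$. They are pairwise compatible and belong to $\tau(p)$. Moreover $p+\mu\ell(p)\in\tau(p)$ for $0\leqslant\mu\leqslant1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $(t,\zeta v)$ by $\zeta\in\C$, so that $p,rp,r^2p$ become $1,\omega,\omega^2$. By Lemma~\ref{lem:det}, $\zeta$ and $\zeta'$ are compatible precisely when
\[
\Re\bigl((\zeta-\zeta')^3F(p)\bigr)=0 .
\]
This condition is invariant under multiplication by $\omega$. Since $(1-\omega)^3=-3\sqrt3\,\ii$, any two of the vertices are compatible if and only if $\Im F(p)=0$.

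Let $\Im F(p)\neq0$. By~\eqref{eq:theta}, $\Re(u^3F(p))=0$, so the points of the ray $\{1-\mu u:\mu\geqslant0\}$ are mutually compatible. As $|\theta|<\pi/6$, this ray points from the vertex $1$ into the interior of the equilateral triangle, and so meets the interior of the opposite side. Multiplying by $\omega$ and $\omega^2$ proves the first part.

Now let $p$ be regular, so that $\theta\neq0$ and $\nu\neq0$. We have
\[
\omega^{\pm1}\nu=1-\mu_\pm u,\qquad
\mu_\pm:=\cos\theta\pm\sqrt3\sin\theta=2\cos\bigl(\theta\mp\tfrac\pi3\bigr),
\]
because both sides of the first equation equal $u(-\ii\mp\sqrt3)\sin\theta$. The numbers $\mu_\pm$ are positive and distinct, and the larger exceeds $1$. Thus each of the three rays passes through two of the points $\omega^k\nu$. These points are therefore the nodes, and they are pairwise compatible. Moreover each node lies, on one of the rays, strictly between a vertex and another node.

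The rest is the usual argument for such configurations, cf.~\cite{T,CS}. Let $f$ be symmetrised rank-one convex, with maximum $m$ on the vertices and $M$ on the nodes. Convexity at a node where $f=M$ gives $M\leqslant\lambda m+(1-\lambda)M$ for some $\lambda\in(0,1)$, so $M\leqslant m$. Hence $\tau(p)$ contains the nodes, and with them the segment from $1$ to $1-\max(\mu_+,\mu_-)u$.
\end{proof}

\begin{remark}\label{rem:test}
We shall not use the general test of~\cite{CS}, but recall it with its proof for completeness: $e_1,e_2,e_3\in\Sc$ form a $T_3$ if and only if the numbers $\det(e_k-e_{k+1})$ are all positive or all negative.

The condition says that, for each $k$, $\det(\,\cdot-e_k)$ has opposite signs at the ends of the side opposite $e_k$. It is thus sufficient, by the intermediate value theorem. Conversely, on the directions in the plane of a $T_3$ the determinant is a non-zero binary cubic with the three distinct zero directions $e_k'-e_k$. These are therefore all its zeros, and they are simple. Of the three lines through $e_k$ in these directions, exactly one meets the opposite side. So the sign changes exactly once along that side.
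\end{remark}

\section{The transformation strains}\label{sec:strains}

Let $\delta,\eps>0$, $\gamma:=\alpha-\beta\neq0$ and $c:=2\alpha+\beta$. The twelve monoclinic-I strains~\cite{BK} are indexed by $k\in\{1,2,3\}$ and by $\sigma\in\{\pm1\}^3$ with $\sigma_1\sigma_2\sigma_3=1$. The strain $(k,\sigma)$ has
\begin{equation}\label{eq:variants}
e_{kk}=\beta,\quad x_k=\sigma_k\delta,\qquad\text{and}\qquad
e_{jj}=\alpha,\quad x_j=\sigma_j\eps\quad\text{for }j\neq k.
\end{equation}
Their set $\E\subset\Sc$ is invariant under $r$, $s$ and conjugation by the matrices $\operatorname{diag}(\pm1,\pm1,\pm1)$. Hence so is $\RH(\E)$.

Consider the line of strains
\begin{equation}\label{eq:line}
e(\eta):=\begin{pmatrix}\alpha&-\delta&-\eta\\-\delta&\alpha&\eta\\-\eta&\eta&\beta\end{pmatrix},
\qquad t=-\delta,\quad v=(-\gamma,\,-\delta+\ii\sqrt3\,\eta).
\end{equation}
The strains $e(\eps)$ and $e(-\eps)=se(\eps)$ belong to $\E$. From $F(e(\eta))=(\delta-\gamma-\ii\sqrt3\,\eta)^2(-\gamma-2\delta+2\ii\sqrt3\,\eta)$ we obtain
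\begin{equation}\label{eq:FI}
F(e(\eta))=9(2\delta-\gamma)\eta^2-(\gamma-\delta)^2(\gamma+2\delta)
-6\sqrt3\,\ii\,\eta\,(\gamma\delta+\eta^2-\delta^2).
\end{equation}

\begin{lemma}\label{lem:seed}
For all but finitely many $\eta\in(0,\eps]$, $e(\eta)$ is a regular point of $\RH(\E)$.
\end{lemma}

\begin{proof}
The strain $e(\eta)$ lies between $e(\eps)$ and $se(\eps)$, which are compatible by Lemma~\ref{lem:twin}. The imaginary part of~\eqref{eq:FI} is a non-zero polynomial in $\eta$. So is the real part, since it equals $-4\delta^3$ when $\gamma=2\delta$.
\end{proof}

The twelve monoclinic-II strains are the images under the cubic group of $\tilde e(\eps)$, where
\begin{equation}\label{eq:lineII}
\tilde e(\eta):=\begin{pmatrix}\alpha+\eta&-\delta&0\\-\delta&\alpha-\eta&0\\0&0&\beta\end{pmatrix},
\qquad t=-\delta,\quad v=(-\gamma+\ii\sqrt3\,\eta,\,-\delta).
\end{equation}
In this case
\begin{equation}\label{eq:FII}
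F(\tilde e(\eta))=9\gamma\eta^2-(\gamma-\delta)^2(\gamma+2\delta)
+3\sqrt3\,\ii\,\eta\,(\gamma^2-\eta^2-\delta^2).
\end{equation}

\begin{proposition}\label{prop:variants}
Eight symmetric $T_3$s can be formed from the monoclinic-I strains if $\gamma\delta+\eps^2\neq\delta^2$, and from the monoclinic-II strains if $\eps^2+\delta^2\neq\gamma^2$. In the excluded cases each of the same triples is pairwise compatible.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:T3}(1) to $e(\pm\eps)$, respectively $\tilde e(\pm\eps)$. This gives two triples whose barycentres have $x=-\frac\delta3(1,1,1)$. Conjugation by diagonal sign matrices moves this barycentre to four different positions.
\end{proof}

\section{The convex polytope of the transformation strains}\label{sec:polytope}

In this section we use the affine coordinates $x$ and $d_k:=(e_{kk}-\alpha)/(\beta-\alpha)$, where $d_1+d_2+d_3=1$. The four strains~\eqref{eq:variants} with a given $k$ form the \emph{$k$th layer}. On it $d$ is the $k$th unit vector, while $x$ runs through the vertices of a tetrahedron. Thus $\CH(\E)$ is the Cayley polytope of three tetrahedra, and we describe its faces in the standard way, cf.~\cite{HRS}. The bookkeeping by row minima below is that of tropical line arrangements~\cite{DS}. No result from either theory is needed.

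For $y\in\R^3\setminus\{0\}$ let $M(y)\subset\E$ consist of those strains that maximise $y\cdot x$ within their own layer.

\begin{theorem}\label{thm:facets}
The polytope $\CH(\E)$ is five-dimensional. Its facets are the convex hulls of the following sets:
\begin{enumerate}
\item the three unions of two layers, with eight strains each;
\item when $\eps\neq\delta$, the six sets $M(y)$ with $y$ on a coordinate axis, with six strains each;
\item the sets $M(y)$ with $y_1y_2y_3<0$ for which $(|y_1|,|y_2|,|y_3|)$ is a permutation of a vector $m$ in Table~\ref{tab:facets}.
\end{enumerate}
Thus there are $25$ facets when $\eps<\delta$ (monoclinic-Ia), $7$ when $\eps=\delta$, and $33$ when $\eps>\delta$ (monoclinic-Ib).
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l|c|c}
 & $m$ & $J_1,\ J_2,\ J_3$ & Facets & Strains in each\\ \hline
$\eps<\delta$ & $(1,1,1)$ & $\{2,3\},\ \{1,3\},\ \{1,2\}$ & 4 & 6\\
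 & $(\eps,\delta,\delta)$ & $\{1,2,3\},\ \{1\},\ \{1\}$ & 12 & 5\\ \hline
$\eps=\delta$ & $(1,1,1)$ & $\{1,2,3\},\ \{1,2,3\},\ \{1,2,3\}$ & 4 & 9\\ \hline
$\eps>\delta$ & $(\delta,\delta,\eps)$ & $\{1\},\ \{2\},\ \{1,2,3\}$ & 12 & 5\\
 & $(\delta,\eps,\eps)$ & $\{1\},\ \{1,2\},\ \{1,3\}$ & 12 & 5
\end{tabular}
\caption{The facets with $y_1y_2y_3<0$. The strain $(k,\sigma)$ belongs to the facet when $\sigma$ differs from the sign vector of $y$ in exactly one position, and that position is in $J_k$.}
\label{tab:facets}
\end{table}

\begin{proof}
A subset of $\E$ that meets $n$ layers has affine dimension $n-1+\dim V$, where $V\subset\R^3$ is spanned by the differences of its $x$-vectors within layers. Hence $\CH(\E)$ is five-dimensional, and the faces $d_k=0$ are facets.

Every other facet meets all three layers. An affine function on $\Sc$ has the form $y\cdot x-\sum b_kd_k$. It is non-positive on $\E$ and has a zero in each layer precisely when each $b_k$ is the maximum of $y\cdot x$ on the $k$th layer. So the other facets are the convex hulls of those $M(y)$ for which $V$ is all of $y^\perp$. Each of them determines $y$ up to a positive factor.

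If $y_1y_2y_3>0$, or if exactly one $y_j$ vanishes, then each layer has a single maximiser and $V=\{0\}$. If $y=(0,0,\pm1)$, then each layer has two maximisers, and $V$ is spanned by $(\delta,\pm\eps,0)$, $(\eps,\pm\delta,0)$ and $(\eps,\pm\eps,0)$. This is a plane precisely when $\eps\neq\delta$. The other axes are symmetric to this one.

It remains to consider $y_1y_2y_3<0$. Let $m_j:=|y_j|$. Now $\sigma$ differs from the sign vector of $y$ in an odd number of positions. In the $k$th layer, a difference in position $j$ lowers $y\cdot x$ by twice the $(k,j)$ entry of
\[
\begin{pmatrix}
\delta m_1&\eps m_2&\eps m_3\\
\eps m_1&\delta m_2&\eps m_3\\
\eps m_1&\eps m_2&\delta m_3
\end{pmatrix}.
\]
The maximisers therefore differ in one position $j\in J_k$, where $J_k$ is the set of positions of the least entries of row $k$. Call two distinct indices \emph{tied} if they lie in a common $J_k$. A tied pair contributes to $V$ the line in which $y^\perp$ meets the corresponding coordinate plane, and these three lines are distinct. Hence $V=y^\perp$ if and only if at least two pairs are tied, that is, every index is tied to some other. By symmetry assume that $m_1\leqslant m_2\leqslant m_3$.

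If $\eps=\delta$, the rows coincide and the condition is $m_1=m_2=m_3$.

If $\eps<\delta$, then $3\notin J_3$. So $3$ is tied in row $1$ or $2$, which forces $m_2=m_3$. If $m_1<m_2$, then $J_2=J_3=\{1\}$, so $1$ is tied in row $1$ and $\delta m_1=\eps m_2$.

If $\eps>\delta$, then $J_1=\{1\}$ and $3\notin J_2$. So $3$ is tied in row $3$, and $\delta m_3=\eps m_1$. The index $2$ is tied either in row $3$, when $m_2=m_1$, or in row $2$, when $\delta m_2=\eps m_1$.

These are the vectors in Table~\ref{tab:facets}, and the sets $J_k$ listed there show that each gives a facet. There are four sign vectors with negative product, and $m$ has one or three distinct permutations. This gives the counts.
\end{proof}

Each semi-convex hull of $\E$ has convex hull $\CH(\E)$. Consequently no such hull of a monoclinic-Ia martensite is affinely equivalent to one of a monoclinic-Ib martensite.

\section{Non-laminate microstructures in $\RH(\E)$}\label{sec:nonlaminates}

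\subsection{Level-1 $T_3$s: a four-dimensional polytope}

By Lemma~\ref{lem:seed} we may fix $\eta\in(0,\eps]$ such that $e(\eta)=(-\delta,v)$ is regular. We take $\eta=\eps$ whenever possible, as it is for generic lattice parameters. Let $P$ be the convex hull of the nodes of $\tau(e(\eta))$ and their images under $s$, that is, of the six points
\begin{equation}\label{eq:nodes}
(-\delta,\omega^k\nu v),\qquad(-\delta,\omega^k\bar\nu\bar v),\qquad k=0,1,2.
\end{equation}

\begin{lemma}\label{lem:P}
$P$ is a four-dimensional subset of $\RH(\E)\cap\{t=-\delta\}$, and $(-\delta,0)$ lies in its relative interior.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:T3}(2) and invariance under $s$, each of the two triples~\eqref{eq:nodes} lies in $\RH(\E)$ and is pairwise compatible. Any point of the first triple is carried to any point of the second by one of the reflections $s$, $sr$, $sr^2$. So all six points are pairwise compatible by Lemma~\ref{lem:twin}, and $P\subset\RH(\E)$ by Lemma~\ref{lem:pairwise}.

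By~\eqref{eq:line}, the matrix with rows $v$ and $\bar v$ has determinant $2\ii\sqrt3\,\gamma\eta\neq0$. Hence $\C^2=\C v\oplus\C\bar v$. Since $P$ contains a triangle centred at the origin in each summand, it contains a neighbourhood of $(-\delta,0)$ in $\{t=-\delta\}$.
\end{proof}

\subsection{Level-2 $T_3$s: a five-dimensional continuum}

We now move $P$ to another diagonal of the cube and use $r$ again. Let $g$ be conjugation by $\operatorname{diag}(1,1,-1)$, which changes the signs of $x_1$ and $x_2$. Then $gP\subset\RH(\E)$ is a four-dimensional polytope in the hyperplane
\[
\Pi:=\{h=-\delta\},\qquad h:=t\circ g=2x_3-t .
\]
Let $P_*$ be the set of those $p\in gP$ for which $p,rp,r^2p$ form a $T_3$, and let
\[
\U:=\bigcup_{p\in P_*}\tau(p).
\]

\begin{theorem}\label{thm:main}
Let $\delta,\eps>0$ and $\alpha\neq\beta$.
\begin{enumerate}
\item $P_*$ is open and dense in $gP$, and $\U$ is a union of symmetric $T_3$s contained in $\RH(\E)$.
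\item $\U$ is five-dimensional. Indeed it contains the half-ball $B\cap\{h\geqslant-\delta\}$ for some open ball $B\subset\Sc$ centred in $gP$.
\item If $\eps\leqslant\delta$, then $\U\cap\partial\CH(\E)$ and $\U\cap\partial\RH(\E)$ are four-dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $3x_3=t+2\Re X$, the hyperplane $\Pi$ is the graph $t=3\delta+4\Re X$. Thus $v\in\C^2$ is an affine coordinate on $\Pi$. The real polynomials $\Re F$ and $\Im F$ are non-zero, because $F(D,0)=D^3$, so their zero sets are closed and nowhere dense in $\Pi$. The claim follows from Lemma~\ref{lem:T3}(1) and the invariance of $\RH(\E)$ under $r$. We also see that the regular points are open and dense in $\Pi$.

(2) The point $g(-\delta,0)$ is in the relative interior of $gP$ and has $x=\frac\delta3(1,1,-1)$. Near it we can therefore choose a ball $N\subset gP$, open in $\Pi$, that consists of regular points with $x_3<\min(x_1,x_2)$. Let $p\in N$. Since $r$ fixes $t$ and permutes the $x_k$ cyclically, both $h(rp)$ and $h(r^2p)$ exceed $h(p)$. By Lemma~\ref{lem:T3}(1), $h(\ell(p))>0$. In particular $\ell(p)$ is transversal to $\Pi$, so the smooth map
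\[
\Phi\colon N\times(-1,1)\to\Sc,\qquad\Phi(p,\mu):=p+\mu\ell(p),
\]
has invertible derivative where $\mu=0$. By the inverse function theorem its image contains an open ball $B$ about the centre of $N$. Now $h(\Phi(p,\mu))+\delta=\mu\,h(\ell(p))$. So every point of $B\cap\{h\geqslant-\delta\}$ equals $\Phi(p,\mu)$ with $p\in N$ and $0\leqslant\mu<1$, and lies in $\tau(p)$ by Lemma~\ref{lem:T3}(2).

(3) By~\eqref{eq:variants}, $t$ takes only the values $-\delta$ and $\delta\pm2\eps$ on $\E$, and hence so does $h$. If $\eps\leqslant\delta$, it follows that
\begin{equation}\label{eq:sandwich}
B\cap\{h\geqslant-\delta\}\subset\U\subset\RH(\E)\subset\CH(\E)\subset\{h\geqslant-\delta\}.
\end{equation}
Thus $B\cap\Pi$ lies in $\U$ and in the boundary of both hulls. Neither intersection has interior points, because an interior point of $\U$ is interior to both hulls.
\end{proof}

\begin{remark}
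When $\eta=\eps$, $\U$ is the set constructed at the end of~\cite[Section~7.2]{CS}, with $\tau=\tau_{3,8,11}$ and $\tau_1=\tau_{3,6,9}$ in the notation used there. The other choices there are its images under the cubic group.

That construction is stated for every point of the polytope, but the restriction to $P_*$ is necessary. At the centre of $gP$ the vector $v=(0,-2\delta/3)$ is real, so $p$, $rp$ and $r^2p$ are pairwise compatible.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

\subsection{Mathematical comments}

\paragraph{The hull near the boundary.}
When $\eps\leqslant\delta$, \eqref{eq:sandwich} gives more than a dimension count. Inside $B$ the sets $\U$, $\RH(\E)$ and $\CH(\E)$ coincide. So the $T_3$s fill a whole relative neighbourhood of a boundary point of the convex hull.

\paragraph{Laminates.}
As in~\cite{CS}, the word ``non-laminate'' describes the microstructures that attain the points of $\U$. Neither proof shows that these points cannot also be attained by finite laminates of the twelve variants. In particular we do not decide whether $\RH(\E)$ is larger than the lamination convex hull.

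\subsection{Implications for mechanics}

\paragraph{Monoclinic-II martensite.}
Section~\ref{sec:nonlaminates} uses only cubic symmetry, Lemma~\ref{lem:seed}, the independence of $v$ and $\bar v$ and, for part~(3), the inequality $t\geqslant-\delta$ on the variants. All of these hold for~\eqref{eq:lineII}. Indeed $\tilde e(-\eps)=s\tilde e(\eps)$, and the real and imaginary parts of~\eqref{eq:FII} are non-zero polynomials in $\eta$ (the former is $-2\delta^3$ when $\gamma=0$). The matrix with rows $v,\bar v$ has determinant $-2\ii\sqrt3\,\delta\eta$, and $t=\pm\delta$ on the variants. Hence all three conclusions of Theorem~\ref{thm:main} hold for monoclinic-II martensite whenever $\delta,\eps>0$, with no condition $\eps\leqslant\delta$.

\paragraph{Special parameters.}
The common value $\lambda$ of $\lambda_1,\lambda_2,\lambda_3$ for the $T_3$s in $\E$ is proposed in~\cite[Section~8]{CS} as a material parameter. Intersecting the ray in Lemma~\ref{lem:T3} with the side $\Re\zeta=-\frac12$ gives it in closed form,
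\[
\lambda=\tfrac12\bigl(1-\sqrt3\tan\theta\bigr),
\]
where $\theta$ is given by~\eqref{eq:theta} and~\eqref{eq:FI} at $\eta=\eps$. The lattice parameters quoted in~\cite{CS} yield $\lambda\approx0.683$ for NiTi and $\lambda\approx0.040$ for CuZr, in agreement with the values reported there.

\end{document}
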